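\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Finite $p$-groups of bounded rank are sections of $\GL_D(\Z_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{dSVL} du Sautoy and Vaughan-Lee studied a group of order $p^9$ whose number of immediate descendants, as a function of $p$, is not polynomial on residue classes. Their work brings together two methods for the exact enumeration of finite $p$-groups. One is the Lazard correspondence, which turns a $p$-group of class less than $p$ into a Lie ring. The other is $p$-adic integration, which applies when the groups to be counted are all sections of one $p$-adic analytic group. In this paper we determine exactly which families of $p$-groups are sections of one such group. On the way we extend the Lazard correspondence to groups of small rank and arbitrary class.

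The \emph{rank} of a pro-$p$ group is the least $r$ such that every closed subgroup can be generated by $r$ elements. A \emph{section} of a profinite group is a quotient of a closed subgroup by a closed normal subgroup. Our main result is the following.

\begin{theorem}\label{main}
For each $r$ there is an integer $D=D(r)$ with the following property. For every prime $p$, every pro-$p$ group of rank at most $r$, and in particular every finite $p$-group of rank at most $r$, is a quotient of a torsion-free closed pro-$p$ subgroup of $\GL_D(\Z_p)$.
\end{theorem}

Note that $D$ does not depend on the prime, nor on the order, class or exponent of the group.

\begin{corollary}\label{char}
For a family of groups of prime power order, in which the prime may vary, the following are equivalent.
\begin{enumerate}
\item The elementary abelian subgroups of its members have bounded rank.
\item Its members have bounded rank.
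\item For some $D$, each member is a section of some $\GL_D(\Z/p^k\Z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (2) implies (3). The kernel of reduction modulo $p^2$ in $\GL_D(\Z_p)$ has rank $D^2$, so every $p$-group which is a section of $\GL_D(\Z_p)$ has rank at most $3D^2$. Hence (3) implies (1). Finally let $A$ be a maximal abelian normal subgroup of a finite $p$-group $G$, and let $A$ have rank $k$. Then $G/A$ embeds in $\Aut A$, which is a section of $\GL_k(\Z_p)$. So $G$ has rank at most $k+3k^2$, and (1) implies (2).
\end{proof}

\begin{corollary}
For fixed $p$ and $r$, every ultraproduct of finite $p$-groups of rank at most $r$ has NIP theory.
\end{corollary}

\begin{proof}
These finite groups have the form $H/N$ with $H$ and $N$ open in $\GL_D(\Z_p)$. So they are uniformly interpretable in $\GL_D(\Z_p)$ equipped with a sort which indexes its open subgroups. That structure has NIP theory, by Macpherson and Tent \cite[Theorem 1.1]{MT}.
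\end{proof}

Two further theorems go into the proof. The first replaces Lazard's bound on the class by a bound on $|G:G^p|$. By a \emph{Lie $p$-ring} we mean a finite nilpotent Lie ring of $p$-power order.

\begin{theorem}\label{lazard}
Let $s\geq 1$ and $p>4s$. The Baker--Campbell--Hausdorff formula turns every Lie $p$-ring $L$ with $|L:pL|\leq p^s$ into a group $\Exp L$ on the same set. Every finite $p$-group $G$ with $|G:G^p|\leq p^s$ arises in this way from exactly one such Lie ring structure. A map between two of these groups is a group homomorphism if and only if it is a Lie ring homomorphism.
\end{theorem}

So for $p>4s$, and for all $n$ at once, counting the groups of order $p^n$ with $|G:G^p|\leq p^s$ and finding their automorphism groups are problems about Lie rings. Kirillov's orbit method also carries over.

\begin{corollary}\label{orbit}
Let $G=\Exp L$ be as in Theorem \ref{lazard}, with $p>4s+1$. The irreducible characters of $G$ are the functions $|\mathcal{O}|^{-1/2}\sum_{\lambda\in\mathcal{O}}\lambda$, where $\mathcal{O}$ runs over the orbits of $G$ on the additive characters of $L$.
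\end{corollary}

The second theorem removes torsion at a bounded cost, and it is the heart of the paper. A \emph{Lie lattice} is a Lie algebra which is free of finite rank as a module.

\begin{theorem}\label{lift}
For each $s$ there are positive integers $c$ and $d$ with the following property. Let $p$ be any prime, and let $L$ be a Lie algebra over $\Z_p$ which is generated by $s$ elements as a module. Then $L$ has an ideal $T$ with $cT=0$ such that $L/T$ is a quotient of a Lie lattice $\Lambda$ over $\Z_p$ of rank at most $d$. If $L/pL$ is nilpotent then so is $\Lambda/p\Lambda$.
\end{theorem}

We make no attempt to estimate $D(r)$. Our results do not decide Higman's PORC conjecture, which we recall next.

\section{Background}

Higman \cite{Hig} conjectured that for fixed $n$ the number of groups of order $p^n$ is polynomial on residue classes (PORC). This holds for $n\leq 7$, and the classifications for $n=6,7$ \cite{NOV,OV} go through the Lazard correspondence \cite{Laz54}. The example in \cite{dSVL} is evidence against the conjecture, and so is the non-PORC family of two-generator groups of order $p^{13}$ found recently by du Sautoy and Lee \cite{dSL}.

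If instead $p$ is fixed and $n$ grows, the class may exceed $p$ and the correspondence is lost. Here du Sautoy \cite{dS} used $p$-adic integration to count the $p$-groups of bounded class with a bounded number of generators, and the $p$-groups of a given coclass. In both cases the starting point is that the groups are quotients of finitely many $p$-adic analytic groups.

By the work of Lazard \cite{Laz65} and of Lubotzky and Mann \cite{LM}, a pro-$p$ group is $p$-adic analytic if and only if it has finite rank, and if and only if it is a closed subgroup of some $\GL_D(\Z_p)$. A single finite group satisfies these conditions trivially. The meaningful finite version concerns families.

\medskip
\noindent\textbf{Question} \textsl{Are all the finite $p$-groups of rank $r$ sections of a single compact $p$-adic analytic group?}
\medskip

Theorem \ref{main} gives a positive answer. The proof of Corollary \ref{char} contains the classical observation that the answer is positive modulo an abelian normal subgroup. The difficulty is in the extension, and it is already visible for Lie rings.

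\begin{example}
Let $L$ be free on $x,y,z$ over $\Z/p^{2k}\Z$, with
\[
[x,y]=p^kx,\qquad [y,z]=p^ky,\qquad [z,x]=p^kz.
\]
This is a Lie ring of class $2$. It is not a quotient of a Lie lattice of rank $3$. Indeed, after dividing the bracket of such a lattice by $p^k$, the Jacobi identity would give $x+y+z=0$ modulo $p$.
\end{example}

In general the structure constants of a finite Lie ring are only an approximate solution of the Jacobi equations, and there need be no exact solution close enough. In Section \ref{slift} we replace the missing solution by a finite flat subscheme of bounded degree.

Several extensions of Lazard's correspondence are known. It holds for uniform pro-$p$ groups \cite{DDMS}, and Gonz\'alez-S\'anchez and Klopsch \cite{GSK} proved it for torsion-free analytic pro-$p$ groups of dimension less than $p$. For finite groups of unbounded class, Weigel \cite{Wei} treated groups which are both powerful and $p$-central, for $p\geq 5$. Theorem \ref{lazard} is a finite counterpart of \cite{GSK}. Its hypothesis is best possible up to the factor $4$.

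\begin{example}
The group $G=C_p\wr C_p$ has $|G:G^p|=p^p$, and the equation $x^p=1$ has $p^{p-1}(2p-1)$ solutions in $G$. So $G$ has no abelian group structure for which $x^p=px$.
\end{example}

We will use the following standard facts from \cite[Chapters 2--4 and 9]{DDMS}. A pro-$p$ group of rank $r$ has a powerful open normal subgroup of index at most $p^{r\lceil\log_2r\rceil}$, or $2^{r+r\lceil\log_2r\rceil}$ if $p=2$. Let $Y$ be a finitely generated powerful pro-$p$ group. Then $Y^{p^k}$ is powerful and consists of $p^k$-th powers. The torsion elements of $Y$ form a finite subgroup with uniform quotient. Uniform groups correspond, through the Baker--Campbell--Hausdorff formula, to Lie lattices $\g$ with $[\g,\g]\subseteq 2p\g$.

We also need the following integral form of Ado's theorem, due in this quantitative version to Zozaya \cite[Theorem 1.1]{Zoz}. A Lie lattice over a principal ideal domain $O$ of characteristic zero embeds in the matrix algebra $M_n(O)$, with $n$ bounded in terms of its rank alone.

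\section{Lifting Lie rings to lattices}\label{slift}

In this section we prove Theorem \ref{lift}. Fix variables $t=(t_1,\ldots,t_m)$. Let $k$ be a field, let $\alpha\in k^m$, and let $\mathfrak n=(t-\alpha)$ be the corresponding maximal ideal of $k[t]$. For a finitely generated $k[t]$-module $X$, let $H(X)$ be the submodule of elements killed by a power of $\mathfrak n$. It has finite dimension over $k$.

Given $u_1,\ldots,u_l\in\mathfrak n$, put $X_0=X$ and
\[
h_i=\dim_kH(X_{i-1}),\qquad X_i=X_{i-1}/u_i^{h_i+1}X_{i-1}.
\]
We call $u_1,\ldots,u_l$ a \emph{cutting sequence} for $X$ at $\alpha$ if each $u_i$ acts injectively on $X_{i-1}/H(X_{i-1})$, and if $X_l=H(X_l)$. Its \emph{size} is $\dim_kX_l$. (These are filter-regular sequences in the sense of commutative algebra.)

\begin{lemma}\label{cut}
Let $N$ be a finitely generated $\Z[t]$-module. There is an integer $d$ such that, for every prime $p$ and every $\alpha\in\F_p^m$, the module $N/pN$ has a cutting sequence at $\alpha$ of size at most $d$.
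\end{lemma}

\begin{proof}
First, cutting sequences exist over any field. No associated prime of $X/H(X)$ contains $\mathfrak n$, so prime avoidance gives a suitable $u_1$. If $X/H(X)\neq0$ then $X_1/H(X_1)$ is zero or has smaller Krull dimension, so the process stops.

Now let $B$ be an integral domain which is a quotient of $\Z[y_1,\ldots,y_m]$, and take a cutting sequence at the point $y$ over the fraction field of $B$. After inverting a non-zero element of $B$ we may assume that the $u_i$ lie in $(t-y)B[t]$. Form the modules $X_i$ from $N\otimes_{\Z}B$ with the same exponents, and let $H_i\subseteq X_i$ be the submodule killed by a power of the ideal $(t-y)$. By generic freeness \cite[Theorem 14.4]{Eis}, after inverting another element we may assume that $H_i$, $X_i/H_i$ and the cokernel of $u_{i+1}$ on $X_i/H_i$ are all free over $B$. Then $u_{i+1}$ is injective on $X_i/H_i$, and $X_l=H_l$.

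The inclusions $H_i\to X_i$ and the maps $u_{i+1}$ on $X_i/H_i$ split over $B$, so they stay injective under any homomorphism $B\to\F_p$. It follows that $H(X_i\otimes_B\F_p)=H_i\otimes_B\F_p$, and that the $u_i$ specialize to a cutting sequence of the same size. Thus every irreducible closed subset of $\operatorname{Spec}\Z[y]$ has a non-empty open subset on which one bound works. Noetherian induction finishes the proof.
\end{proof}

\begin{lemma}\label{key}
Let $N$ and $d$ be as in Lemma \ref{cut}, and suppose that $N$ is torsion-free over $\Z$. Let $a\in\Z_p^m$, let $R=\Z_p[[t-a]]$, and put $\mathfrak a=(t-a)R$ and $N_0=N\otimes_{\Z[t]}R$. Then there are $g_1,\ldots,g_l\in R$ with the following property. If $N_i$ is the quotient of $N_{i-1}/g_iN_{i-1}$ by its $\Z_p$-torsion, then $N_l$ is free of rank at most $d$ over $\Z_p$, and $N_l/\mathfrak aN_l=N_0/\mathfrak aN_0$.
\end{lemma}

\begin{proof}
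Take a cutting sequence of size at most $d$ for $N/pN$ at $a$ modulo $p$, with modules $X_i$ and integers $h_i$. Lift its terms to elements $u_i\in\mathfrak a$, and write $\widehat X_i=X_i\otimes_{\Z[t]}R$. Since $R$ is flat over $\Z[t]$, the module $N_0$ has no $\Z_p$-torsion. We choose the $g_i$ so that
\begin{enumerate}
\item[(a)] $N_i/pN_i$ is the quotient of $\widehat X_i$ by a finite submodule;
\item[(b)] the kernel of $N_{i-1}\to N_i$ lies in $\mathfrak aN_{i-1}$.
\end{enumerate}
Condition (a) holds for $i=0$. Assume it for $i-1$, and write $K=N_{i-1}$, $u=u_i$, $h=h_i$. By (a), the elements of $K/pK$ which are killed by a power of $u$ form the image of $H(X_{i-1})$. So there are at most $p^h$ of them.

Let $C$ be the submodule of $K[1/p]/K$ consisting of the elements killed by a power of $u$. By what we have just shown, at most $p^h$ elements of $C$ are killed by $p$. So the Pontryagin dual of $C$ is generated by $h$ elements over $\Z_p$, and $u$ acts on it nilpotently modulo $p$. The Cayley--Hamilton theorem gives a monic polynomial $\chi\in\Z_p[x]$ with
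\[
\chi(x)\equiv x^h \pmod p,\qquad \chi(u)C=0.
\]
We take $g_i=g=u\chi(u)$, so that $g\equiv u^{h+1}$ modulo $p$.

Let $Z$ be the $\Z_p$-torsion submodule of $K/gK$. An element of $Z$ is represented by some $gy\in K$ with $y\in K[1/p]$. The coset $y+K$ is killed by $g$ and by a power of $p$, and hence by a power of $u$. So it lies in $C$. Therefore $\chi(u)y\in K$ and
\[
gy=u\cdot\chi(u)y\in uK.
\]
Since also $gK\subseteq uK$, this proves (b).

The same description shows that $Z$ is the image of an $R$-submodule of $C$. Now $Z$ is finitely generated over $R$, and each power of $p$ kills only finitely many elements of $C$. So $Z$ is finite. Hence $N_i/pN_i$ is the quotient of $K/(p,u^{h+1})K$ by a finite submodule, which proves (a).

Finally $N_l$ is a compact torsion-free $\Z_p$-module, and $N_l/pN_l$ has dimension at most $d$ by (a). So $N_l$ is free of rank at most $d$. The last assertion follows from (b).
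\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Take variables $t_i$ and $t_{ij}^k$, with $1\leq i,j,k\leq s$ and with $i<j$ in $t_{ij}^k$. Give the free $\Z[t]$-module on $e_1,\ldots,e_s$ the alternating product $[e_i,e_j]=\sum_kt_{ij}^ke_k$. Let $M$ be its quotient by the ideal generated by the Jacobi relations and the elements $t_ie_i$. This is a Lie algebra over $\Z[t]$, and is finitely generated as a module. Its $\Z$-torsion is an ideal $M'$, which is killed by some positive integer $c$. Put $N=M/M'$, and take $d$ from Lemma \ref{cut}.

Write $L$ as a direct sum of $s$ cyclic modules $\Z_p/a_i\Z_p$, and choose structure constants $a_{ij}^k\in\Z_p$ for their generators. This gives a point $a\in\Z_p^m$ such that the specialization of $M$ at $t=a$ is $L$. Let $T$ be the ideal of $L$ spanned by the image of $M'$. Then $cT=0$, and $N_0/\mathfrak aN_0=L/T$ in the notation of Lemma \ref{key}. Each $N_i$ is a quotient of $N_{i-1}$ by a Lie ideal. So $\Lambda=N_l$ is a Lie lattice of rank at most $d$ which maps onto $L/T$.

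Let $\mathfrak m=(p,\mathfrak a)$. If $L/pL$ is nilpotent then $\gamma_{n+1}(\Lambda)\subseteq\mathfrak m\Lambda$ for some $n$. The bracket is $R$-bilinear, so $\gamma_{jn+1}(\Lambda)\subseteq\mathfrak m^j\Lambda$, and this lies in $p\Lambda$ for large $j$.
\end{proof}

\section{The group of a Lie ring}\label{sexp}

Throughout this section and the next, $s\geq1$ and $p>4s$. We work with Lie $p$-rings $L$ such that $|L:pL|\leq p^{s+1}$; the extra generator is needed for an induction. Brackets are left-normed, and $v$ is the $p$-adic valuation.

Write the additive group of $L$ as $P/Q$, where $P$ is a free $\Z_p$-module of rank at most $s+1$ and $Q\subseteq pP$. Lift the bracket to an alternating bilinear product on $P$. We call $(P,Q)$ a \emph{model} of $L$. We have $[Q,P]\subseteq Q$, and
\[
J(x,y,z)=[x,y,z]+[y,z,x]+[z,x,y]
\]
takes values in $Q$. A \emph{monomial of weight $w$} is a product of $w$ elements of $P$, bracketed in any way. There are two sources of divisibility.
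\begin{enumerate}
\item[(i)] A monomial of weight at least $s+1$ lies in $pP$. This is because $P/pP=L/pL$ has class at most $s$.
\item[(ii)] If the monomials $m_1,\ldots,m_j$ have total weight at least $s+1$, then $[Q,m_1,\ldots,m_j]\subseteq pQ$. This is because the ideal $p^{-1}Q/Q$ of $L$ has order at most $p^{s+1}$, and so lies in the $(s+1)$-th centre of $L$.
\end{enumerate}

\begin{lemma}\label{mon}
Let $(P,Q)$ and $(P',Q')$ be models, and let $e\geq0$.
\begin{enumerate}
\item[(a)] A monomial of weight greater than $2se$ in $P$ lies in $p^eP$.
\item[(b)] Let $\delta:P^k\to Q'$ be multilinear, with $1\leq k\leq3$. Let $u_1,\ldots,u_k$ be monomials in $P$ and $m_1,\ldots,m_j$ monomials in $P'$, with total weight greater than $4se$. Then
\[
[\delta(u_1,\ldots,u_k),m_1,\ldots,m_j]\in p^eQ'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. A monomial of weight at least $s+1$ contains a minimal submonomial of weight at least $s+1$. This has weight at most $2s$, and by (i) it equals $py$ for some $y\in P$. So we can extract a factor $p$ while lowering the weight by less than $2s$. This proves (a), and it proves (b) if some $u_i$ or $m_i$ has weight at least $s+1$.

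Otherwise the $m_i$ each have weight at most $s$, and their total weight is at least $4se+1-3s=4s(e-1)+s+1$. Cut off $e-1$ consecutive blocks, each of weight between $s+1$ and $2s$. What remains has weight at least $s+1$. Now apply (ii) to each of these $e$ blocks.
\end{proof}

Consider formal series $f=\sum_{w\geq1}f_w$ over $\Q_p$ in finitely many non-associative variables, with $f_w$ homogeneous of weight $w$. Call $f$ \emph{tame} if $p^{\lfloor(w-1)/4s\rfloor}f_w$ has coefficients in $\Z_p$ for all $w$. Call a Lie series tame if it is the image of a tame series. Substituting tame series into a tame series gives a tame series, since $w-1$ is additive under substitution. By Lemma \ref{mon}(a), tame series converge on $P$, and evaluation respects substitution.

\begin{lemma}\label{tame}
A tame series $f$ induces an operation $f_L$ on $L$. It depends only on $L$ and on the Lie series defined by $f$, and it commutes with Lie ring homomorphisms.
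\end{lemma}

\begin{proof}
We may assume that $f=p^{-e}g$, where $g$ has coefficients in $\Z_p$ and is homogeneous of weight $w>4se$.

If an argument is changed by $q\in Q$, then $g$ changes by a linear combination of terms $[q,m_1,\ldots,m_j]$ of weight $w$. These lie in $p^eQ$ by Lemma \ref{mon}(b), since $q=\delta(u)$ for some linear $\delta:P\to Q$ and some $u\in P$. So $f$ induces an operation on $L$.

Suppose that $f$ is zero as a Lie series. The free Lie algebra over $\Z_p$ is torsion-free, so $g$ is zero in it. Hence the values of $g$ on $P$ are linear combinations of terms $[J(u_1,u_2,u_3),m_1,\ldots,m_j]$ of weight $w$. These lie in $p^eQ$ too, so $f_L=0$.

In particular we may assume that $g$ is a combination of left-normed monomials. Lift a homomorphism $L\to L'$ to a linear map $\varphi:P\to P'$. Then $\delta(x,y)=\varphi[x,y]-[\varphi x,\varphi y]$ lies in $Q'$, and
\begin{multline*}
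\varphi[x_1,\ldots,x_w]-[\varphi x_1,\ldots,\varphi x_w]\\
=\sum_{i=1}^{w-1}[\delta([x_1,\ldots,x_i],x_{i+1}),\varphi x_{i+2},\ldots,\varphi x_w]\in p^eQ'.
\end{multline*}
So the operation commutes with homomorphisms. Applying this to the identity map shows that it does not depend on the model.
\end{proof}

Let $\Phi(X,Y)=\log(e^Xe^Y)$. Its component of weight $w$ lies in $p^{-\lfloor(w-1)/(p-1)\rfloor}$ times the free Lie algebra over $\Z_p$ \cite[II, \S8]{Bou}. Since $p-1\geq4s$, the series $\Phi$ is tame. We define $\Exp L$ to be the set $L$ with the product $x*y=\Phi_L(x,y)$. By Lemma \ref{tame} the formal identities satisfied by $\Phi$ hold in $L$. So $\Exp L$ is a group, in which
\begin{equation}\label{conj}
x^n=nx,\qquad x^{-1}*y*x=\sum_{n\geq0}\frac1{n!}[y,\underbrace{x,\ldots,x}_{n}],
\end{equation}
the last sum being evaluated as a tame series. Every Lie ring homomorphism is a homomorphism of these groups.

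\section{The Lie ring of a group}

In this section we prove Theorem \ref{lazard}. We write $\ad x$ for the map $y\mapsto[y,x]$.

\begin{lemma}\label{explog}
For finite abelian $p$-groups of rank at most $s+1$ there are mutually inverse bijections $\exp$ and $\log$ between nilpotent endomorphisms and unipotent automorphisms, with the following properties.
\begin{enumerate}
\item[(a)] $\log(\alpha^p)=p\log\alpha$.
\item[(b)] An additive map intertwines $\nu$ and $\nu'$ if and only if it intertwines $\exp\nu$ and $\exp\nu'$.
\item[(c)] Conjugation by $x$ in $\Exp L$ is $\exp(\ad x)$.
\item[(d)] If $\alpha$ is a unipotent automorphism of the Lie ring $L$, then $\log\alpha$ is a derivation.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the group as $P/Q$ with $Q\subseteq pP$, and lift a nilpotent endomorphism to an endomorphism $\nu$ of $P$. Then $\nu$ is topologically nilpotent, so $\nu^{s+1}P\subseteq pP$ and $\nu^{s+1}Q\subseteq pQ$. Let $F(x)=\sum c_nx^n$ be $e^x$ or $\log(1+x)$. For $n\geq1$ we have $v(c_n)\geq-(n-1)/4s$. So $F(\nu)$ converges, and preserves $P$ and $Q$.

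Let $\varphi:P\to P'$ lift an intertwining map, so that $\epsilon=\varphi\nu-\nu'\varphi$ maps $P$ into $Q'$. Then
\[
\varphi\nu^n-\nu'^{\,n}\varphi=\sum_{i+j=n-1}\nu'^{\,i}\epsilon\nu^j.
\]
If $n-1\geq4se$ with $e\geq1$, then $\lfloor i/(s+1)\rfloor+\lfloor j/(s+1)\rfloor\geq2e-1\geq e$, and so this map sends $P$ into $p^eQ'$. Hence $\varphi F(\nu)\equiv F(\nu')\varphi$ modulo $Q'$. This shows that $\exp$ and $\log$ are independent of the choices and preserve intertwining. They are mutually inverse and satisfy (a), because this is so on $P$. This gives (b) as well, and (c) follows from (\ref{conj}).

For (d), lift $\alpha$ to an automorphism of the module $P$, again called $\alpha$. Let $\sigma$ act on $\Hom(P\otimes P,P)$ by $(\sigma\beta)(x,y)=\alpha\beta(\alpha^{-1}x,\alpha^{-1}y)$, and put $V=\Hom(P\otimes P,Q)$. The operator $\sigma$ is a product of three commuting operators $\tau$, each satisfying $(\tau-1)^{s+1}V\subseteq pV$. So $(\sigma-1)^{3s+1}V\subseteq pV$, and $3s+1\leq p-1$. If $\beta$ is the bracket of the model, then $(\sigma-1)\beta\in V$. Since $v(n)\leq(n-1)/(p-1)$, we get
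\[
(\log\sigma)\beta=\sum_{n\geq1}\frac{(-1)^{n-1}}n(\sigma-1)^{n-1}\bigl((\sigma-1)\beta\bigr)\in V.
\]
With $\Delta=\log\alpha$, the left side sends $(x,y)$ to $\Delta[x,y]-[\Delta x,y]-[x,\Delta y]$.
\end{proof}

\begin{lemma}\label{full}
Every group homomorphism $\varphi:\Exp L\to\Exp L'$ is a Lie ring homomorphism.
\end{lemma}

\begin{proof}
We use induction on $|L|$. Let $K$ be an ideal of index $p$, and let $x\in L\setminus K$. By induction $\varphi$ is a Lie ring homomorphism on $K$. It intertwines conjugation by $x$ on $K$ with conjugation by $\varphi x$ on $L'$. By Lemma \ref{explog}(b),(c), we have $\varphi[k,x]=[\varphi k,\varphi x]$ for all $k\in K$. Also $\varphi(px)=p\varphi(x)$, by (\ref{conj}). So
\[
nx+k\longmapsto n\varphi(x)+\varphi(k)
\]
is a well-defined Lie ring homomorphism, and hence a group homomorphism. It agrees with $\varphi$ on $K$ and on $x$, and these generate $\Exp L$.
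\end{proof}

\begin{proof}[Proof of Theorem \ref{lazard}]
It remains to show that a finite $p$-group $G$ with $|G:G^p|\leq p^s$ is isomorphic to $\Exp L$ for some $L$ with $|L:pL|\leq p^s$. Uniqueness then follows from Lemma \ref{full}.

By theorems of P.~Hall \cite[III.10.13 and III.10.7]{Hup}, a $p$-group with $|G:G^p|<p^p$ is regular, and in a regular $p$-group $|G:G^p|$ is the number of solutions of $x^p=1$. So our hypothesis passes to subgroups. By induction a maximal subgroup of $G$ has the form $\Exp K$ with $|K:pK|\leq p^s$.

Take $g\in G\setminus K$, and put $h=g^p\in K$. By Lemma \ref{full}, conjugation by $g$ is an automorphism $\alpha$ of the Lie ring $K$. It has $p$-power order, and so it is unipotent. Hence $\Delta=\log\alpha$ is a nilpotent derivation. From $\alpha^p=\exp(\ad h)$ we get $p\Delta=\ad h$. From $\alpha h=h$ we get $\Delta h=0$, by applying Lemma \ref{explog}(b) to the inclusion $\langle h\rangle\to K$.

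Form the semidirect sum $K\oplus\Z x$ with $[k,x]=\Delta k$. The element $px-h$ is central, and we let $L$ be the quotient by the ideal it spans. Then $L$ is a Lie $p$-ring containing $K$ with index $p$. So $|L:pL|\leq p^{s+1}$, and $\Exp L$ is defined. In this group $x^p=h$, and $x$ acts on $K$ as $\exp\Delta=\alpha$. Hence $\Exp L\cong G$. Finally $|L:pL|=|G:G^p|\leq p^s$, by (\ref{conj}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbit}]
We follow the method of Boyarchenko and Sabitova \cite{BS}. Write $X^A=\sum_k[X,A,\ldots,A]/k!$, with $k$ copies of $A$. We claim that there are Lie series $A,B$ with
\[
\Phi(X,Y)=X^A+Y^B,
\]
whose components $A_n,B_n$ have denominators of valuation at most $(n-1)/(p-2)$. In weight $n\geq2$ the equation expresses $[X,A_{n-1}]+[Y,B_{n-1}]$ as $\Phi_n$ minus the terms with $k\geq2$. By induction these terms have denominators of valuation at most
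\[
\frac{k-1}{p-1}+\frac{n-1-k}{p-2}\leq\frac{n-2}{p-2},
\]
and the same bound holds for $\Phi_n$. Every integral Lie element of weight $n$ has the form $[X,A']+[Y,B']$ with $A',B'$ integral, so the claim follows.

Since $p-2\geq4s$, the series $A$ and $B$ are tame. Consider the map $(x,y)\mapsto(x^{A(x,y)},y^{B(x,y)})$ on $L\times L$. If two pairs have the same image and agree modulo $\gamma_i(L)$, then their conjugating elements act in the same way on $L/\gamma_{i+1}(L)$. So the pairs agree modulo $\gamma_{i+1}(L)$, and the map is a bijection. It preserves $C_1\times C_2$ for all conjugacy classes $C_1,C_2$, and it turns the product into the sum.

Hence the centre of $\mathbb CG$ coincides, as an algebra, with the $G$-invariants in the group algebra of $(L,+)$. Comparing primitive idempotents gives a bijection between irreducible characters and orbits for which $\chi(1)\chi=\sum_{\lambda\in\mathcal O}\lambda$. In particular $\chi(1)^2=|\mathcal O|$.
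\end{proof}

\section{Large primes}\label{slarge}

Fix $r\geq1$, put $s=r(\lceil\log_2r\rceil+1)$, and take $c$ and $d$ from Theorem \ref{lift}. In this section we prove Theorem \ref{main} for all $p>\max(4s,4d,c)$, with a value of $D$ which does not depend on $p$. We use Sections 4 and 5 with $\max(s,d)$ in place of $s$.

Let $G$ be a pro-$p$ group of rank at most $r$. It has a powerful open subgroup $Y$ of index at most $p^{s-r}$, and $|Y:Y^p|\leq p^r$. So $|G:G^p|\leq p^s$. Apply Theorem \ref{lazard} to the finite quotients of $G$ and take the inverse limit. This makes $G$ into a Lie algebra $L$ over $\Z_p$, generated by $s$ elements as a module, with $L/pL$ nilpotent.

Since $p>c$, Theorem \ref{lift} gives a surjection $\Lambda\to L$, where $\Lambda$ is a Lie lattice of rank at most $d$ and $\gamma_{d+1}(\Lambda)\subseteq p\Lambda$. Let $\Gamma=\varprojlim\Exp(\Lambda/p^k\Lambda)$. This is the set $\Lambda$ with the product $\Phi$, and it is a torsion-free pro-$p$ group. Since $\Exp$ is a functor, $\Gamma$ maps onto $G$.

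To embed $\Gamma$ in a linear group, let $O=\Z_p[\pi]$ with $\pi^d=p$, and put
\[
\Lambda'=\sum_{i\geq1}\pi^{-i}O\otimes\gamma_i(\Lambda)\subseteq\Q_p(\pi)\otimes\Lambda.
\]
Since $\gamma_{i+d}(\Lambda)\subseteq p\gamma_i(\Lambda)$, only the first $d$ terms are needed. So $\Lambda'$ is a Lie lattice over $O$ of rank at most $d$, and $\Lambda\subseteq\pi\Lambda'$. The integral Ado theorem gives an embedding $\rho:\Lambda'\to M_n(O)$, with $n$ bounded in terms of $d$. Then $\rho(\Lambda)\subseteq\pi M_n(O)$. As $v(\pi)=1/d>1/(p-1)$, the exponential series converges on $\pi M_n(O)$, is injective there, and carries $\Phi$ to the matrix product. So $\exp\circ\rho$ embeds $\Gamma$ as a closed subgroup of $\GL_n(O)\leq\GL_{nd}(\Z_p)$.

\section{Extensions of uniform groups}

Finitely many primes remain, and for these we have no Lie correspondence. From now on $p$ is an arbitrary fixed prime, and $q=p^2$. The Lie series $q^{-1}\Phi(qX,qY)$ has coefficients in $\Z_p$ which tend to zero. So it defines a group $E(L)$ on any $p$-adically complete Lie algebra $L$ over $\Z_p$, with or without torsion, and $E$ is a functor.

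The next lemma says that an abelian extension of a suitable uniform group comes from a Lie algebra, up to a bounded error. The idea of comparing resolutions after a change of rings is Lazard's, and was developed integrally by Huber, Kings and Naumann \cite{HKN}.

\begin{lemma}\label{ext}
Let $\g$ be a Lie lattice over $\Z_p$ with $[\g,\g]\subseteq p\g$, and let $A$ be a finite $\g$-module. Let $\Gamma=E(\g)$ act on $A$, with $x$ acting as $e^{qx}$. Let $X$ be a pro-$p$ extension of $\Gamma$ by the module $A$. Then there are a Lie algebra extension $L$ of $\g$ by $A$ and a homomorphism $X\to E(L)$ with kernel $\{a\in A:q^2a=0\}$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be a basis of $\g$, and let $S$ be the $p$-adic completion of its enveloping algebra. Then $S$ is torsion-free, $S/pS$ is the polynomial ring $\F_p[x_1,\ldots,x_n]$, and $A$ is an $S$-module. We identify $\Gamma$ with the group of elements $e^{qx}\in S$. The inclusion extends to a ring homomorphism from $\Omega=\Z_p[[\Gamma]]$ to $S$.

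Put $\omega(e^{qx})=k+2$ for $x\in p^k\g\setminus p^{k+1}\g$. This is a $p$-valuation on $\Gamma$, and $\omega([g,h])>\omega(g)+\omega(h)$ for $g,h\neq1$ because $[\g,\g]\subseteq p\g$. Let $b_i\in\Omega$ be the group element $e^{qx_i}$ minus $1$. By \cite[III.2.3.3]{Laz65}, $\Omega$ is complete for a filtration $(\Omega_k)$ whose graded ring is the polynomial ring over $\F_p$ on the symbol of $p$, in degree $1$, and the symbols of the $b_i$, in degree $2$. By \cite[V.2.1.1]{Laz65}, the Koszul complex on the symbols of the $b_i$ lifts to a resolution $(K_\bullet,\partial)$ of $\Z_p$ by free $\Omega$-modules of finite rank, with $K_0=\Omega$. The matrix entries of $\partial$ are congruent modulo $\Omega_3$ to the Koszul entries $0,\pm b_i$.

In $S$, the image of $\Omega_k$ lies in $p^kS$, and $b_i\equiv qx_i$ modulo $p^3S$. So on $K'_\bullet=S\otimes_\Omega K_\bullet$ the differential has the form $q\partial'$, where $\partial'$ reduces modulo $p$ to the Koszul differential of $x_1,\ldots,x_n$. The modules $K'_j$ are complete and torsion-free. Hence $(K'_\bullet,\partial')$ is a complex which is exact in positive degrees.

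Let $I=\partial K_1$ be the augmentation ideal of $\Omega$. Under the standard isomorphism $H^2(\Gamma,A)\cong\operatorname{Ext}^1_\Omega(I,A)$, the group $X$ corresponds to an extension of modules $0\to A\to M\to I\to0$. There is a continuous $1$-cocycle $\eta:X\to M$ which is the identity on $A$, and such that $\eta(g)$ lies over $\bar g-1$, where $\bar g$ is the image of $g$ in $\Gamma$. We can write
\[
M=(A\oplus K_1)/\{(f(z),-\partial z):z\in K_2\},
\]
where $f:K_2\to A$ satisfies $f\partial=0$.

Extend $f$ to an $S$-linear map on $K'_2$. Then $qf\partial'=0$. By exactness, $qf$ vanishes on the kernel of $\partial':K'_2\to K'_1$, and the $S$-module
\[
M'=(A\oplus K'_1)/\{(qf(z),-\partial'z):z\in K'_2\}
\]
is an extension of the left ideal $I'=\partial'K'_1$ of $S$ by $A$. The map $(a,k)\mapsto(q^2a,1\otimes k)$ induces an $\Omega$-linear map $M\to M'$. Composing $\eta$ with it gives a cocycle $\eta':X\to M'$. This is multiplication by $q^2$ on $A$, and $\eta'(g)$ lies over $(\bar g-1)/q$. So
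\[
\theta:X\to\Gamma\ltimes M',\qquad g\mapsto(\bar g,\eta'(g)),
\]
is a homomorphism with kernel $\{a\in A:q^2a=0\}$.

For $x\in\g$ put $\varepsilon(x)=\sum_{k\geq1}(qx)^{k-1}/k!\in1+pS$. This is a unit, and $\varepsilon(x)x=(e^{qx}-1)/q\in I'$. Hence $\g\subseteq I'$, and
\[
L=\{(x,m)\in\g\ltimes M':m\text{ lies over }x\}
\]
is a Lie algebra which is an extension of $\g$ by $A$. Consider the injective map
\[
\psi:E(L)\to\Gamma\ltimes M',\qquad(x,m)\mapsto(e^{qx},\varepsilon(x)m).
\]
This is a homomorphism. To see this, note that $M'$ is a $p$-adically separated quotient of a free $S$-module $F$ of finite rank. So it is enough to check that the same formula gives a homomorphism on $E(\g\ltimes F)$. That follows, on cancelling $q$, from
\[
\exp\begin{pmatrix}qx&qm\\0&0\end{pmatrix}=\begin{pmatrix}e^{qx}&q\varepsilon(x)m\\0&1\end{pmatrix}.
\]
The image of $\psi$ consists of all pairs $(\gamma,m)$ with $m$ lying over $(\gamma-1)/q$, and so it contains the image of $\theta$. The required homomorphism is $\psi^{-1}\theta$.
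\end{proof}

\section{Small primes}

In this section \emph{bounded} means bounded in terms of $p$ and $r$. For a profinite group $X$, let $\ell(X)$ be the least $D$ such that $X$ is a section of $\GL_D(\Z_p)$.

\begin{lemma}\label{ell}
The number $\ell(X)$ is bounded in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ has an open subgroup $Y$ such that $|X:Y|$ and $\ell(Y)$ are bounded.
\item[(b)] $X=E(\Lambda)$ for a Lie lattice $\Lambda$ of bounded rank, or $X$ is uniform of bounded dimension.
\item[(c)] $X$ is a pro-$p$ group with a normal subgroup $Z$ such that $|Z|$ and $\ell(X/Z)$ are bounded.
\item[(d)] $X=E(L)$, where $L$ has a bounded number of generators as a $\Z_p$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|X:Y|=k$, then $X$ embeds in $Y\wr\operatorname{Sym}(k)$. So $\ell(X)\leq k\,\ell(Y)$.

(b) The integral Ado theorem gives an embedding $\rho:\Lambda\to M_n(\Z_p)$ with $n$ bounded, and $x\mapsto\exp(q\rho(x))$ embeds $E(\Lambda)$ in $\GL_n(\Z_p)$. If $X$ is uniform with Lie lattice $\Lambda$, then $X^q\cong E(\Lambda)$, and we apply (a).

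(c) Write $X/Z$ as a quotient of a closed subgroup $H$ of $\GL_D(\Z_p)$, with $D$ bounded. The fibre product $X'$ of $X$ and $H$ over $X/Z$ maps onto $X$, and $X'/Z\cong H$. The preimage in $X'$ of $H\cap(1+qM_D(\Z_p))$ has bounded index. It is a pro-$p$ group of bounded rank whose torsion elements all lie in $Z$. Let $Y$ be a powerful open subgroup of it of bounded index. Then $Y^{|Z|}$ is powerful and consists of $|Z|$-th powers, so it is torsion-free. Hence it is uniform, and it has bounded index and dimension. Now apply (a) and (b).

(d) Take $T$ and $\Lambda$ from Theorem \ref{lift}. Then $T$ has bounded order, and $E(L)/E(T)=E(L/T)$ is a quotient of $E(\Lambda)$. Apply (b) and (c).
\end{proof}

Now let $G$ be a finite $p$-group of rank at most $r$. We show that $\ell(G)$ is bounded. Let $A$ be a maximal abelian normal subgroup, so that $G/A$ embeds in $\Aut A$. Write $A=P/Q$, with $P$ free of rank at most $r$ over $\Z_p$ and $Q\subseteq pP$. The stabilizer of $Q$ in $\GL(P)$ maps onto $\Aut A$. Let $\Gamma_0$ be the preimage of $G/A$ in this stabilizer, and let $X_0$ be the fibre product of $G$ and $\Gamma_0$ over $G/A$. Then $X_0$ maps onto $G$, and it is an extension of $\Gamma_0$ by $A$.

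The elements of $\Gamma_0$ which act trivially on $P/qP$ and on $Q/qQ$ form a torsion-free pro-$p$ subgroup of bounded index and rank. This contains a uniform subgroup $U$ of bounded index. Its Lie lattice $\g=\log U\subseteq\operatorname{End}(P)$ has rank at most $r^2$, preserves $Q$, and satisfies $[\g,\g]\subseteq p\g$. So $A$ is a $\g$-module, and $\Gamma=U^q=\exp(q\g)$ acts on it as in Lemma \ref{ext}.

Let $X$ be the preimage of $\Gamma$ in $X_0$. It has bounded index. Lemma \ref{ext} gives a homomorphism $X\to E(L)$ whose kernel has order at most $q^{2r}$, where $L$ is generated by $r^2+r$ elements as a module. By parts (d), (c) and (a) of Lemma \ref{ell}, the numbers $\ell(E(L))$, $\ell(X)$ and $\ell(X_0)$ are bounded. Hence so is $\ell(G)$.

Next let $G$ be any pro-$p$ group of rank at most $r$. Let $Y$ be a powerful open normal subgroup of bounded index, and let $T$ be its torsion subgroup. Then $Y/T$ is uniform, so $\ell(G/T)$ is bounded. Since $T$ is finite, $G$ has an open normal subgroup $N$ with $N\cap T=1$. Thus $G$ embeds in $G/N\times G/T$, and again $\ell(G)$ is bounded.

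So $G$ is a quotient of a closed subgroup $H$ of $\GL_D(\Z_p)$ with $D$ bounded. Passing to a Sylow subgroup, we may assume that $H$ is a pro-$p$ group. It remains to remove the torsion from $H$. The subgroup $H_1=H\cap(1+qM_D(\Z_p))$ is torsion-free, and $H/H_1$ has bounded order. So $H/H_1$ is a quotient of a finitely generated free nilpotent pro-$p$ group $F$ which depends only on $p$ and $r$. The group $F$ is torsion-free and is linear over $\Z_p$. The fibre product of $H$ and $F$ over $H/H_1$ is therefore torsion-free and linear of bounded degree over $\Z_p$, and it maps onto $G$.

We take $D(r)$ to be the largest of the degree found in Section \ref{slarge} and the degrees found here for the finitely many primes excluded there. Theorem \ref{main} is now proved.

\end{document}
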